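\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\d{\mathrm{d}}
\def\M{\mathcal{M}}
\def\one{\mathbf{1}}
\def\oP{\overline{\Pi}}

\title{Smoothness of scale functions by the quotient rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Kyprianou and Savov related the smoothness of the scale functions of a spectrally negative L\'evy process to that of its L\'evy measure, when the process has a Gaussian component or paths of bounded variation. We derive their three theorems on scale functions from one short induction. It rests on the quotient rule for multiplication by $x$, which is a derivation of the convolution algebra, and it involves no estimates on derivatives of convolution powers. Their restrictions on the small jumps are not needed, so we also obtain the Gaussian and bounded variation cases of Doney's conjecture. The same argument characterises the smoothness of the renewal density of any subordinator with positive drift.
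\end{abstract}

\section{Scale functions of spectrally negative L\'evy processes}

Let $X=\{X_t:t\ge0\}$ be a L\'evy process which has no positive jumps and is not the negative of a subordinator. Its Laplace exponent $\psi(\theta)=\log E(e^{\theta X_1})$, $\theta\ge0$, can be written as
\begin{equation}\label{LK}
\psi(\theta)=a\theta+\frac12\sigma^2\theta^2+\int_{(-\infty,0)}\big(e^{\theta y}-1+\theta(|y|\wedge1)\big)\Pi(\d y).
\end{equation}
Here $a\in\mathbb R$, $\sigma\ge0$, and the L\'evy measure $\Pi$ satisfies $\int(y^2\wedge1)\Pi(\d y)<\infty$. We say that $X$ has a Gaussian component if $\sigma>0$. The tail of $\Pi$ is the right-continuous, non-increasing function
\[
\oP(x)=\Pi(-\infty,-x),\qquad x>0.
\]

For $q\ge0$, the $q$-scale function $W^{(q)}$ is the unique non-negative function which vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$ and satisfies
\begin{equation}\label{LT}
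\int_0^\infty e^{-\theta x}W^{(q)}(x)\,\d x=\frac1{\psi(\theta)-q}\qquad\text{for all large }\theta.
\end{equation}
See Bertoin (1997) or Kuznetsov et al.\ (2012) for its existence and its role in exit problems. This definition is all that we shall use about scale functions. Our concern is to decide from $\sigma$ and $\Pi$ when $W^{(q)}\in C^k(0,\infty)$. Membership of $C^k(0,\infty)$ places no restriction on the growth of the derivatives at the origin.

\section{Background and main results}

The function $W^{(q)}$ plays the part of a $q$-harmonic function for $X$ killed on entering $(-\infty,0)$. To exploit this through It\^o's formula, one has to know how many derivatives it possesses. That question was taken up by Chan, Kyprianou and Savov (2011), and we shall prove their three main results in the following form. The first two concern processes with a Gaussian component.

\begin{theorem}\label{I}
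If $\sigma>0$, then $W^{(q)}\in C^2(0,\infty)$ for every $q\ge0$.
\end{theorem}

\begin{theorem}\label{II}
If $\sigma>0$, then for every $q\ge0$ and $n=0,1,2,\dots$,
\[
W^{(q)}\in C^{n+3}(0,\infty)\iff\oP\in C^n(0,\infty).
\]
\end{theorem}

\noindent The third concerns processes of bounded variation.

\begin{theorem}\label{III}
If $X$ has paths of bounded variation, then for every $q\ge0$ and $n=0,1,2,\dots$,
\[
W^{(q)}\in C^{n+1}(0,\infty)\iff\oP\in C^n(0,\infty).
\]
\end{theorem}

\begin{remark}
Theorem \ref{I} is exactly as in Chan et al.\ (2011). They obtain Theorem \ref{II} when the Blumenthal--Getoor index is less than $2$. They obtain Theorem \ref{III} for $n\ge1$ when $\oP$ has a derivative which is $O(x^{-1-\alpha})$ at the origin for some $\alpha<1$. The case $n=0$ was already known; see Doney (2007) and Kyprianou et al.\ (2010). Without the extra hypotheses, Theorems \ref{II} and \ref{III} are two of the three parts of a conjecture of Doney, recorded in Kuznetsov et al.\ (2012, Conjecture 3.13). We know of no earlier proof of them in this generality. The remaining part concerns unbounded variation with $\sigma=0$, about which we claim nothing.
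\end{remark}

Chan et al.\ (2011) reduce the problem to a renewal equation, expand its solution in convolution powers, and bound the derivatives of these powers so as to differentiate term by term. For Theorem \ref{I} they also give a proof by excursion theory. D\"oring and Savov (2011) study renewal densities of subordinators with drift. For higher derivatives they control the remainder of the series by Laplace inversion, assuming a Blumenthal--Getoor index less than $1$. They also point out that the results on the first derivative can be recovered from the theory of $p$-functions in Kingman (1972). Behme and Oechsler (2020) prove Theorem \ref{III} for compound Poisson processes with drift, using an explicit formula. Behme et al.\ (2023) give series for $W^{(q)}$ for general $X$, and study smoothness in some cases not covered by Chan et al.

We keep the reduction to a renewal equation from these papers, but never differentiate the series. Instead, if $\nu$ is the convolution inverse of $\mu$, we use the identity
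\[
x\nu=-\nu*\nu*(x\mu).
\]
The identity is classical: it is the rule $(1/g)'=-g'/g^2$ for Laplace transforms. Quotient rules for derivations are also a standard way of showing that a subalgebra is closed under inversion; see for example Gr\"ochenig and Klotz (2010). What we add is the observation that in the present problem $x\mu$ always has a density of bounded variation up to the origin. The right-hand side is then one degree smoother than $\nu*\nu$, as far as the smoothness of $\mu$ permits, and this drives an induction in both directions.

Section \ref{ren} states the result on renewal equations and its consequence for subordinators, and Section \ref{renproof} proves it. The last two sections deduce Theorems \ref{I}, \ref{II} and \ref{III}.

\section{Renewal equations}\label{ren}

Let $\M$ be the space of signed measures on $[0,\infty)$ with finite variation on bounded sets. Under convolution it is a commutative algebra with unit $\delta_0$. We identify a locally integrable function on $[0,\infty)$ with the measure of which it is the density, so that $\one$ stands for Lebesgue measure on $[0,\infty)$. For $\mu\in\M$ put $F_\mu(x)=\mu([0,x])$, with $F_\mu(x)=0$ for $x<0$. This function is right-continuous, and Fubini's theorem gives
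\begin{equation}\label{F}
F_{\mu*\nu}(x)=\int F_\mu(x-y)\,\nu(\d y),\qquad (\one*\mu)(\d x)=F_\mu(x)\,\d x.
\end{equation}
Laplace transforms are denoted by a hat. We shall repeatedly use the following fact. A right-continuous, locally integrable function $G$ on $(0,\infty)$ is everywhere the right derivative of its primitive, so for $k\ge0$,
\begin{equation}\label{prim}
x\mapsto\int_1^xG(y)\,\d y\ \text{ is in }C^{k+1}(0,\infty)\iff G\in C^k(0,\infty).
\end{equation}

By a \emph{kernel} we mean a right-continuous function $h:(0,\infty)\to\mathbb R$ with $\int_0^b|h(x)|\,\d x<\infty$ for all $b>0$. The associated renewal equation is
\begin{equation}\label{renewal}
f(x)=1+\int_0^xf(x-y)h(y)\,\d y,\qquad x\ge0.
\end{equation}
We recall its solution. Given $b$, choose $\theta$ so large that $r=\int_0^be^{-\theta x}|h(x)|\,\d x<1$. The variation of $h^{*n}$ on $[0,b]$ is then at most $e^{\theta b}r^n$. Hence
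\begin{equation}\label{munu}
\mu=\delta_0-h\qquad\text{and}\qquad\nu=\delta_0+\sum_{n\ge1}h^{*n}
\end{equation}
belong to $\M$, and $\mu*\nu=\delta_0$. By \eqref{F}, the function $f=F_\nu$ solves \eqref{renewal}. It is continuous on $[0,\infty)$, since $\nu-\delta_0$ has a density. Convolving \eqref{renewal} with $\nu$ shows that there is no other locally bounded solution.

If $h$ is bounded by a polynomial at infinity, then for large $\theta$ we may take $b=\infty$ in the definition of $r$. Summing a geometric series gives the absolutely convergent transform
\begin{equation}\label{fhat}
\widehat f(\theta)=\frac{\widehat\nu(\theta)}\theta=\frac1{\theta\,(1-\widehat h(\theta))}\qquad\text{for all large }\theta.
\end{equation}

\begin{theorem}\label{R}
Let $h$ be a monotone kernel and let $f$ be the locally bounded solution of \eqref{renewal}. Then for $k=0,1,2,\dots$,
\[
f\in C^{k+1}(0,\infty)\iff h\in C^k(0,\infty).
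\]
\end{theorem}

The first application is to subordinators. For $k=0$ it is contained in the work of Chan et al.\ (2011) and D\"oring and Savov (2011).

\begin{corollary}
Consider a subordinator with drift $d>0$, killing rate $\kappa\ge0$ and L\'evy measure $\Lambda$, and put $\overline\Lambda(x)=\Lambda(x,\infty)$. Its renewal measure has a continuous density $u$, and for $k=0,1,2,\dots$ we have $u\in C^{k+1}(0,\infty)$ if and only if $\overline\Lambda\in C^k(0,\infty)$.
\end{corollary}

\begin{proof}
The function $h=-(\kappa+\overline\Lambda)/d$ is a monotone kernel which is bounded at infinity. The Laplace exponent of the subordinator is
\[
\phi(\theta)=\kappa+d\theta+\int_{(0,\infty)}(1-e^{-\theta x})\Lambda(\d x)=d\theta\,(1-\widehat h(\theta)).
\]
The renewal measure has Laplace transform $1/\phi$, so by \eqref{fhat} it has density $u=f/d$. Now apply Theorem \ref{R}.
\end{proof}

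\section{Proof of the renewal theorem}\label{renproof}

For $k=0,1,2,\dots$, define the decreasing sequence of vector spaces
\[
\M_k=\{\mu\in\M:F_\mu\in C^k(0,\infty)\}.
\]
We need one lemma. Its proof is the usual argument for locating the singularities of a convolution.

\begin{lemma}\label{alg}
Each $\M_k$ is closed under convolution.
\end{lemma}

\begin{proof}
Let $\mu,\nu\in\M_k$ and $\varepsilon>0$. Take a smooth function $\chi$ on $\mathbb R$ which equals $0$ on $(-\infty,\varepsilon/2]$ and $1$ on $[\varepsilon,\infty)$. Put $\mu_1=\chi\mu$ and $\mu_0=\mu-\mu_1$, and split $\nu$ in the same way. Then
\[
\mu*\nu=\mu_0*\nu_0+\mu_1*\nu+\nu_1*\mu_0.
\]
The first term is carried by $[0,2\varepsilon]$, so its distribution function is constant on $(2\varepsilon,\infty)$.

Next, $F_{\mu_1}\in C^k(\mathbb R)$. Indeed, $\mu_1$ has no atoms if $k=0$, and it has the density $\chi F_\mu'\in C^{k-1}(\mathbb R)$ if $k\ge1$. For $x<b$,
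\[
F_{\mu_1*\nu}(x)=\int_{[0,b]}F_{\mu_1}(x-y)\,\nu(\d y),
\]
and $F_{\mu_1}$ and its first $k$ derivatives are bounded and continuous on $(-\infty,b]$. Dominated convergence gives $F_{\mu_1*\nu}\in C^k(\mathbb R)$. The same reasoning applies to $\nu_1*\mu_0$. Thus $F_{\mu*\nu}\in C^k(2\varepsilon,\infty)$ for every $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{R}]
Take $\mu$ and $\nu$ as in \eqref{munu}. For $\rho\in\M$, write $x\rho$ for the measure $x\,\rho(\d x)$.

Since $h$ is monotone, Tonelli's theorem gives
\[
\int_{(0,b]}x\,|\d h(x)|=\int_0^b|h(b)-h(y)|\,\d y<\infty.
\]
As $\d(xh(x))=h(x)\,\d x+x\,\d h(x)$, the right-continuous function $xh(x)$ has bounded variation on each $(0,b]$. So there is an $\alpha\in\M$ with $F_\alpha(x)=-xh(x)$ for $x>0$. By \eqref{F}, this says that
\begin{equation}\label{alpha}
x\mu=\one*\alpha.
\end{equation}

The measure $x(\mu*\nu)$ is the image of $(y+z)\mu(\d y)\nu(\d z)$ under addition, so it equals $(x\mu)*\nu+\mu*(x\nu)$. It also equals $x\delta_0=0$. Convolving with $\nu$ we find $x\nu=-\nu*\nu*(x\mu)$, that is,
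\begin{equation}\label{beta}
x\nu=\one*\beta,\qquad\text{where }\ \beta=-\nu*\nu*\alpha\in\M.
\end{equation}
Convolving the definition of $\beta$ with $\mu*\mu$ gives the symmetric relation
\begin{equation}\label{sym}
\alpha=-\mu*\mu*\beta.
\end{equation}
By \eqref{alpha} and \eqref{beta}, the restrictions of $\mu$ and $\nu$ to $(0,\infty)$ have the right-continuous densities $F_\alpha(x)/x$ and $F_\beta(x)/x$. Hence $\mu,\nu\in\M_0$, and \eqref{prim} shows that for every $k\ge0$,
\begin{equation}\label{gain}
\mu\in\M_{k+1}\iff\alpha\in\M_k,\qquad\qquad\nu\in\M_{k+1}\iff\beta\in\M_k.
\end{equation}

We now show by induction that $\mu\in\M_k$ if and only if $\nu\in\M_k$. For $k=0$ both statements are true. Assume the equivalence for $k$, and suppose that $\mu\in\M_{k+1}$. Then $\nu\in\M_k$ by the induction hypothesis, and $\alpha\in\M_k$ by \eqref{gain}. Lemma \ref{alg} gives $\beta=-\nu*\nu*\alpha\in\M_k$, and so $\nu\in\M_{k+1}$ by \eqref{gain}. The converse follows on exchanging $(\mu,\alpha)$ with $(\nu,\beta)$ and using \eqref{sym}. This completes the induction.

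Finally, $\nu\in\M_{k+1}$ means that $f=F_\nu\in C^{k+1}(0,\infty)$, while $\mu\in\M_{k+1}$ is equivalent to $h\in C^k(0,\infty)$ by \eqref{prim}.
\end{proof}

\begin{remark}
Monotonicity served only to show that $xh(x)$ has bounded variation on each $(0,b]$, so Theorem \ref{R} holds for every kernel with that property. This includes the kernels $h\in C^1(0,\infty)$ with $h(x)=O(x^{-\gamma})$ and $h'(x)=O(x^{-1-\gamma})$ at the origin for some $\gamma<1$, for which Chan et al.\ (2011) study higher derivatives.
\end{remark}

\section{A remark common to the scale function proofs}\label{common}

Fix $q\ge0$. Suppose that for some $c>0$ and $m\in\{1,2\}$,
\begin{equation}\label{factor}
\psi(\theta)-q=c\,\theta^m\big(1-\widehat h(\theta)\big),\qquad\theta>0,
\end{equation}
where $h$ is a monotone kernel of at most linear growth at infinity. By \eqref{LT} and \eqref{fhat}, the Laplace transform of $W^{(q)}$ is $\widehat f(\theta)/(c\,\theta^{m-1})$ for large $\theta$. Continuous functions are determined by their Laplace transforms, so for $x>0$,
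\[
W^{(q)}(x)=\frac{f(x)}c\quad\text{if }m=1,\qquad W^{(q)}(x)=\frac1c\int_0^xf(y)\,\d y\quad\text{if }m=2.
\]
In either case Theorem \ref{R} yields
\begin{equation}\label{crit}
W^{(q)}\in C^{k+m}(0,\infty)\iff h\in C^k(0,\infty),\qquad k=0,1,2,\dots.
\end{equation}
It remains only to read off $h$ from \eqref{LK}. As in Behme et al.\ (2023, Section 3), we absorb $q$ into the kernel, which avoids any change of measure.

\section{Proofs of Theorems \ref{I}, \ref{II} and \ref{III}}

\begin{proof}[Proof of Theorems \ref{I} and \ref{II}]
For $x>0$ put
\[
H(x)=\int_x^1\oP(s)\,\d s=\int_{(-\infty,0)}\big((|y|\wedge1)-(|y|\wedge x)\big)\Pi(\d y),
\]
where $\int_x^1=-\int_1^x$ if $x>1$. The function $H$ is continuous and non-increasing. It satisfies
\[
\int_0^1H(x)\,\d x=\frac12\int_{(-\infty,0)}(y^2\wedge1)\Pi(\d y)<\infty,
\]
and $|H(x)|\le x\oP(1)$ for $x\ge1$. For $z,\theta>0$, direct integration gives
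\[
\theta^2\int_0^\infty e^{-\theta x}\big((z\wedge1)-(z\wedge x)\big)\,\d x=e^{-\theta z}-1+\theta(z\wedge1).
\]
Set $z=|y|$ and integrate against $\Pi(\d y)$. The order of integration may be exchanged, because the integrand has constant sign on each of $\{x<1\}$ and $\{x>1\}$ and $e^{-\theta x}H(x)$ is integrable. We find that the integral in \eqref{LK} equals $\theta^2\widehat H(\theta)$. Therefore \eqref{factor} holds with $m=2$, $c=\sigma^2/2$ and the non-decreasing kernel
\[
h(x)=\frac2{\sigma^2}\big(qx-a-H(x)\big).
\]
This kernel is continuous, so \eqref{crit} with $k=0$ proves Theorem \ref{I}. It is a primitive of $2(q+\oP)/\sigma^2$, so by \eqref{prim} it lies in $C^{n+1}(0,\infty)$ exactly when $\oP\in C^n(0,\infty)$. Hence \eqref{crit} with $k=n+1$ proves Theorem \ref{II}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{III}]
Bounded variation means that $\sigma=0$ and $\int_0^1\oP(x)\,\d x=\int(|y|\wedge1)\Pi(\d y)<\infty$. With $c=a+\int_0^1\oP(x)\,\d x$, formula \eqref{LK} becomes
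\[
\psi(\theta)=c\theta-\int_{(-\infty,0)}(1-e^{\theta y})\Pi(\d y)=c\theta-\theta\int_0^\infty e^{-\theta x}\,\oP(x)\,\d x.
\]
Here $c>0$, since otherwise $-X$ would be a subordinator. Therefore \eqref{factor} holds with $m=1$ and the non-increasing kernel $h=(q+\oP)/c$. The theorem is now \eqref{crit} with $k=n$.
\end{proof}

\end{document}
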